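\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-1}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\rf}{r_{\rm f}}

\begin{document}

\title{Evaporation of an electrically charged black hole in conformal gravity:\\
extremality in a finite time}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We include the full backreaction of the Hawking radiation in the evaporation of a black hole formed by a charged null shell in Einstein's conformal gravity. The charge $Q$ is constant and the radiation is described by the Polyakov stress tensor, of strength $P\propto\hbar$. For any initial ratio $M_0/Q>1$ and all sufficiently small $P/Q^2$, we prove that the two apparent horizons merge at the finite advanced time $v_*=(Q^3/P)[6\ln(Q^2/P)+4\ln\ln(Q^2/P)+O(1)]$. The merger is visible from infinity. An event horizon nevertheless survives. It expands after the merger, and the exterior tends to a static extremal remnant. The results do not depend on the conformal gauge and also hold in Einstein's gravity.
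\end{abstract}

\maketitle

\section{Introduction}

Einstein's conformal gravity is a theory of a metric $g_{\mu\nu}$ and a dilaton $\phi$, with action\footnote{We set $c=G_N=1$, use the signature $(-+++)$, and take $Q>0$.}~\cite{dirac,englert}
\begin{equation}
S=2\int d^4x\sqrt{|g|}\left(\phi^2R[g]+6\,g^{\mu\nu}\partial_\mu\phi\,\partial_\nu\phi\right).
\end{equation}
The transformation $g\to\Omega^2g$, $\phi\to\phi/\Omega$ is a symmetry, because $S$ is the Einstein-Hilbert action of the invariant metric
\begin{equation}
\hat g_{\mu\nu}=32\pi\phi^2g_{\mu\nu}.
\end{equation}
The freedom in $\Omega$ has been used to remove black hole singularities~\cite{bmr}.

Bambi, Modesto, Porey and Rachwa\l{}~\cite{source} applied this idea to the collapse of a charged shell of radiation. They followed the evaporation along a sequence of static metrics, using a Stefan-Boltzmann law and its micro-canonical version. They found that extremality takes an infinite time to reach, and regarded this as evidence for the third law of black hole thermodynamics. Their mass-loss rate depends on $\Omega$, and it is not derived from the field equations.

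The standard self-consistent model of the process couples spherically symmetric gravity to the Polyakov stress tensor~\cite{dfu,polyakov}. Its static extremal solution was found by Trivedi~\cite{trivedi}. The studies of its dynamics disagree. Strominger and Trivedi~\cite{st} found an exponential approach to extremality, in an adiabatic approximation which they were unable to justify. Fabbri, Navarro and Navarro-Salas~\cite{fnn} solved the near-horizon limit and again found an infinite time; see also Refs.~\cite{lowe,jacobson}. In contrast, Boyanov, Hilditch and Semi\~ao~\cite{bhs} observed numerically that the trapped region disappears in a finite time, and reported no remnant. Barenboim, Frolov and Kunstatter~\cite{bfk} had observed the same for regular black holes. The simulations of Ref.~\cite{bhs} reach radii of about $4\sqrt P$ and leave the scaling of the lifetime open, between quadratic and cubic in the radius. It has since been argued that the lifetime is generically shorter than the Hawking time~\cite{als}.

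In the present paper, we settle the question in this model for large black holes. We prove that the trapped region always ends in a finite time, and we determine this time up to a term of order $Q^3/P$. It is longer than the Hawking time by a logarithm. We also prove that an event horizon and an extremal remnant are left.

The mechanism is simple. The static solution has a negative vacuum polarization which diverges at the horizon in a regular frame. After a time $t$, a black hole formed by collapse has built up this polarization only outside a layer of thickness of order $Q^2/t$. The layer therefore holds an energy of order $PQ/t^2$ in excess of the static solution. The Hawking radiation drives the mass measured \emph{outside} the layer exponentially towards its extremal value. The mass \emph{inside} the layer must then drop below the extremal value.

Section~\ref{s-2} sets up the equations. Section~\ref{s-3} states the result and proves the estimates, and Section~\ref{s-4} derives the final state. The static solution is constructed in the appendix.

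\section{Gravitational collapse \label{s-2}}

We define the quantum fields with the metric $\hat g$, which preserves the conformal symmetry~\cite{englert}. Areas and trapped spheres also refer to $\hat g$. Everything below thus holds in every conformal gauge, including that of Ref.~\cite{source}.

Write $\hat g=q_{ab}dx^adx^b+r^2(d\theta^2+\sin^2\theta\,d\varphi^2)$, and let $R$ be the scalar curvature of the two-metric $q$. In the Polyakov model, $\mathcal N$ neutral fields have the stress tensor $\tau_{ab}/(4\pi r^2)$, where
\begin{equation}
\nabla^a\tau_{ab}=0,\qquad \tau^a{}_a=\frac P2R,\qquad P=\frac{\mathcal N\hbar}{12\pi}.
\end{equation}
The shell moves along $v=0$ and the spacetime is flat for $v<0$. For $v>0$, with $F=(\nabla r)^2$, the field equations are
\begin{gather}
r\left(\nabla_a\nabla_br-\tfrac12q_{ab}\Box r\right)=-\left(\tau_{ab}-\tfrac12q_{ab}\tau^c{}_c\right),\label{E1}\\
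r\Box r+F-1+\frac{Q^2}{r^2}=\frac P2R,\qquad R=\frac{2\Box r}{r}-\frac{2Q^2}{r^4}.\label{E2}
\end{gather}

We use ingoing coordinates,
\begin{equation}
q=-N^2Fdv^2+2N\,dv\,dr,\qquad \D=\frac1N\partial_v+\frac F2\partial_r .
\end{equation}
The vector $\D$ is tangent to the outgoing radial light rays, which we simply call rays. Let $w=\sqrt{r^2-P}$, and define $\M(r)$ by
\begin{equation}
\M'=\frac r{2w}\left(1-\frac{Q^2}{r^2}-\frac{PQ^2}{r^4}\right),\qquad \lim_{r\to\infty}\left(\M-\frac r2\right)=0 .
\end{equation}
We introduce a mass function $\mu$ and an outgoing energy density $\Theta$ through
\begin{equation}
F=\frac{2(\M-\mu)}{w},\qquad \Theta=\frac wr\,\tau_{rr}.
\end{equation}
Since $\Box r=\partial_r(NF)/N$, Eqs.~\eqref{E2} are equivalent to
\begin{equation}\label{mono}
R=\frac2{w^2}\left(1-\frac{2Q^2}{r^2}-F\right),\qquad \partial_r(NwF)=2N\M'.
\end{equation}
Integrating factors of this kind appear in Refs.~\cite{st,bfk}. From now on $F$ and $R$ are functions of $(\mu,r)$. A prime is a derivative in $r$ at fixed $\mu$, while $\partial_r$ is taken at fixed $v$.

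The $rr$ component of Eq.~\eqref{E1}, together with Eq.~\eqref{mono}, gives
\begin{equation}\label{radial}
\partial_rN=\frac{N\Theta}{w},\qquad \partial_r\mu=\frac{F\Theta}2 .
\end{equation}
It follows that $\partial_r(NF)=NF'$. Equations~\eqref{E2} hold identically in $(\mu,r)$ with $\Box r=F'$, and differentiating the first gives $F''+R=PR'/(2r)$. With $\A=F'+F\Theta/w$, the curvature of $q$ is
\begin{equation}\label{curv}
R=-\frac2N\,\partial_r\!\left(\frac{\partial_vN}{N}+\frac{N\A}2\right)=-F''-\frac2w\left(\D\Theta+F'\Theta\right).
\end{equation}
We therefore obtain a single evolution equation,
\begin{equation}\label{transport}
\D\Theta+F'\Theta=-\frac{Pw}{4r}R' .
\end{equation}
Conversely, given a solution of Eqs.~\eqref{radial} and \eqref{transport}, Eq.~\eqref{E1} defines the trace-free part of $\tau_{ab}$, and the Bianchi identity makes $\tau_{ab}$ conserved.

The fields are in the ``in'' vacuum. There is no outgoing flux on the shell and no incoming flux from past null infinity. This means
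\begin{equation}\label{data}
\Theta(0,r)=0,\qquad N(v,\infty)=1,\qquad \mu(v,\infty)=M_0 .
\end{equation}
Indeed, by Eq.~\eqref{E1} the ingoing flux is $\tau(\D,\D)=rj/w$, where $j=\D\mu$. Equations~\eqref{radial} give $\partial_r(N^2j)=\frac12N^2F(\D\Theta+F'\Theta)$, and hence
\begin{equation}\label{j}
j=\frac{P}{8N^2}\int_r^\infty N^2\,\frac wr\,FR'\,dr .
\end{equation}

Local existence and uniqueness follow by the usual iteration along characteristics. One determines $N$ and $\mu$ from $\Theta$ by integrating Eqs.~\eqref{radial} inwards, and then solves Eq.~\eqref{transport}. For a short time the iterates are bounded in $\sup r^3(|\Theta|+|\partial_r\Theta|)$ and contract in $\sup r^3|\Theta|$. The derivatives of $\Theta$ obey linear transport equations. A smooth solution therefore continues as long as $r^3\Theta$ stays bounded, in any region away from $r=\sqrt P$ whose inner boundary the rays only cross inwards.

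The function $\M$ has a unique minimum $M_*$, at the radius $r_*$ given by $r_*^4=Q^2r_*^2+PQ^2$. By Eq.~\eqref{mono}, $NwF$ decreases with $r$ for $r<r_*$ and increases for $r>r_*$. So \emph{an ingoing light cone contains trapped spheres ($F<0$) if and only if}
\begin{equation}\label{criterion}
\eps_*\equiv\mu(v,r_*)-M_*>0 .
\end{equation}
If $\eps_*=0$, the sphere $r=r_*$ has $F=F'=0$. It is marginally trapped and its surface gravity $\frac12\Box r$ vanishes. If $\eps_*<0$, then $F>0$ on the cone. That horizons can only meet at a fixed radius was noted in Ref.~\cite{bfk}.

\section{Black hole evaporation \label{s-3}}

Our result is the following. \emph{Fix $M_0/Q>1$. For all sufficiently small $P/Q^2$, the solution of Eqs.~\eqref{radial}, \eqref{transport} and \eqref{data} has these properties.}
\begin{enumerate}
\item \emph{It exists for all $v\ge0$ in a region $\mathcal U$ which contains $r\ge r_*$, the event horizon, and every point with $v\ge 0$ visible from infinity.}
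\item \emph{We have $\eps_*>0$ for $v<v_*$ and $\eps_*<0$ for $v>v_*$, where}
\begin{equation}\label{main}
v_*=\frac{Q^3}{P}\left[6\ln\frac{Q^2}{P}+4\ln\ln\frac{Q^2}{P}+O(1)\right].
\end{equation}
\emph{The apparent horizons merge at $(v_*,r_*)$, and $\mathcal U$ contains no trapped sphere afterwards.}
\item \emph{The merger lies outside the event horizon. For $v>v_*$ the horizon radius $r_{\rm H}$ increases to $r_*$. At late times $r_*-r_{\rm H}\asymp P/t$, where $t=\int_0^vN(\tilde v,r_*)\,d\tilde v=v^{1+O(P/Q^2)}$.}
\item \emph{At each $r>r_*$, $\mu$ and $\Theta$ tend to those of the static extremal solution. The Bondi mass tends to its mass $M_\infty=Q+O(P/Q)$.}
\end{enumerate}
Here $X\lesssim Y$ and $X=O(Y)$ mean $|X|\le CY$, and $X\asymp Y$ means $Y/C\le X\le CY$. Constants depend only on $M_0/Q$. The symbol $o(1)$ denotes a quantity that tends to zero with $P$, uniformly in time.

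We choose units with $r_*=1$ and put
\begin{equation}
x=r-1,\qquad \eps=\mu-M_*,\qquad \ell=\ln(1/P),\qquad n=\frac{N(v,r)}{N(v,1)} .
\end{equation}
We use $t$ as the time and denote its derivative by a dot, so that $\D=n^{-1}\partial_t+\frac12F\partial_r$. We have $Q^2=1/(1+P)$ and $M_*=1+O(P)$. For bounded $\mu$,
\begin{equation}\label{expand}
F=F_0-\frac{2\eps}w,\quad F_0=\frac{x^2}{r^2}\left[1+O\!\left(\frac Pr\right)\right],\quad F_0'=\frac{2x}{r^3}[1+O(P)],\quad R'=\frac{24}{r^5}-\frac{12\mu}{r^4}+O\!\left(\frac P{r^4}\right).
\end{equation}

The static extremal solution carries a subscript $s$ and is defined for $x>0$. The appendix shows that
\begin{gather}
\mu_s=M_*+O\!\left(\frac{Px^2}{r^2}\right),\qquad \Theta_s\lesssim\frac P{xr^2},\qquad \partial_r\Theta_s\lesssim\frac P{x^2r^2},\qquad j_s=\frac{F_s^2\Theta_s}4,\label{static1}\\
\Theta_s=-\frac{2P}{xr^2}[1+O(P)]\quad\text{for }x\le1 .\label{static2}
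\end{gather}
We write $\delta\mu=\mu-\mu_s$, and similarly for other quantities.

Let $a(t)$ be the mass excess predicted by Hawking's law,
\begin{equation}\label{hawking}
\dot a=-\frac P4\,\kappa(1+a)^2,\qquad a(0)=M_0-M_*,\qquad \kappa(M)=\frac{\sqrt{M^2-1}}{(M+\sqrt{M^2-1})^2}.
\end{equation}
Since $\kappa(1+a)^2=2a[1+O(\sqrt a)]$, we have $a\asymp e^{-Pt/2}$. Define $t_c=(4\ell+O(1))/P$ by $a(t_c)=4P^2$. Put $t_1=\ell/P$ and $t_0=t_1-1/P$. We shall use the explicit functions
\begin{equation}
s=\frac{P}{1+P\max(t-t_c,0)},\qquad \sigma=\eta s+10\sqrt a,\qquad \rho=c_0\,\sigma^{-1+\gamma/4},\qquad \gamma=\sqrt P .
\end{equation}
Here $\eta=1/(8C_0)$, and the constant $C_0\ge1$ is chosen so that $|wR'/4r|\le C_0/(3r^2)$ for $r\ge9/10$ and $-1/4\le\eps\le4M_0$. The small constant $c_0$ is fixed below. The region in the statement is $\mathcal U=\{x\ge-s/2\}$.

The proof is a continuity argument. Suppose that, up to some time, the solution exists in $\mathcal U$ and satisfies
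\begin{gather}
|\Theta|\le\frac{2C_0Pr}{x+s},\qquad -\frac14\le\eps\le4M_0,\label{A1}\\
|\eps_*-a|\le\frac a2+\frac{\eta^2s^2}{50},\label{A2}\\
|\delta\mu|\le(2a+\ell\sigma^{3-\gamma})\,r+\ell P\sigma^{3-\gamma}x^{\gamma-1}\qquad(t\ge t_0,\ x\ge\sigma,\ r\le\rho).\label{A3}
\end{gather}
The first two bounds hold at $t=0$, and we shall see that they imply the third at $t=t_0$. We show that all three hold with better constants and that the solution continues. They then hold for all times.

\subsection{Uniform bounds \label{s-3a}}

Equations~\eqref{radial} and \eqref{A1} give, on each cone,
\begin{equation}\label{n}
\ln\frac{n(r)}{n(\tilde r)}\lesssim P\left|\ln\frac{x+s}{\tilde x+s}\right| .
\end{equation}
Integrating Eq.~\eqref{mono} from $r=1$, we find for $r\le\rf\equiv40M_0$
\begin{equation}\label{eps}
\eps=\frac{\eps_*}n+\int_1^r\left[1-\frac{n(\tilde r)}{n(r)}\right]\M'(\tilde r)\,d\tilde r=\frac{\eps_*}n+O(Px^2).
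\end{equation}
By Eq.~\eqref{A2}, $\eps_*\ge s^2$ for $t\le t_c$, where $\dot s=0$. For $t>t_c$ we have $\eps_*\ge-s^2/50$ and $\dot s=-s^2$. In both cases $nF/2<-\dot s/2$ at $x=-s/2$. Rays can thus leave $\mathcal U$ but cannot enter it, and every point of $\mathcal U$ is joined to the shell by a ray in $\mathcal U$.

For $r\ge\rf$ we have $1/2\le F\le1$, and Eqs.~\eqref{j} and \eqref{n} give
\begin{equation}\label{far}
j\lesssim\frac P{r^3},\qquad \frac{d\mu}{dr}=\frac{2j}F\lesssim\frac P{r^3}\quad\text{along a ray.}
\end{equation}
With Eq.~\eqref{eps}, this shows that $-CP\le\eps\le3M_0+CP$ everywhere. It also shows that $\eps\ge-(x+s)^2/(8r^2)$ for $x\ge s$.

Now let $B=r/(x+s)$. From Eq.~\eqref{expand},
\begin{equation}
(x+s)^2(\D B+F'B)=-\frac{r\dot s}n+\frac{3x^2/2+2xs}{r^2}+\eps\,\frac{1+2x+s}{r}[1+O(P)]+O\!\left(P\,\frac{x^2+s^2}{r^2}\right).
\end{equation}
For $|x|\le s$, the first and third terms add up to at least $39s^2/40$. For $x\ge s$, the first term is non-negative, the second is at least $7(x+s)^2/(8r^2)$, and the third is at least $-(1+O(P))(x+s)^2/(4r^2)$. Hence $\D B+F'B\ge1/(2r^2)$ throughout $\mathcal U$. The functions $C_0PB\pm\Theta$ are then positive supersolutions of $\D+F'$ along the rays, so
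\begin{equation}\label{Theta}
|\Theta|\le\frac{C_0Pr}{x+s}.
\end{equation}
This improves Eq.~\eqref{A1}.

Consider next the region $r\ge2\rf+2v$. While $N\le2$ there, the ray through $(v,r)$ starts from the shell at a radius at least $r/2$. Equation~\eqref{transport} then gives $\Theta\lesssim P/r^3$, so that $N=1+O(P)$. By continuity these bounds hold in the whole region. Together with Eq.~\eqref{Theta}, they yield $\ln N(v,1)\lesssim P\ln[(2+v)/s]$. Thus $t$ is finite exactly when $v$ is, and the continuation criterion of Section~\ref{s-2} is met. Moreover $t=v^{1+O(P)}$ for $v\ge1/P$, and
\begin{equation}\label{tv}
t=v\,[1+O(P\ell)]\qquad\text{for }t\le P^{-2}.
\end{equation}

\subsection{Adiabatic stage}

For $t\le t_1$ we have $\eps_*>0$, so there is an outer apparent horizon $r_+(t)>1$. Let $a_+=\eps(t,r_+)$. Since $F=0$ there, $\dot a_+=nj(r_+)$. Equations~\eqref{radial} and \eqref{Theta} give $\eps=a_++O(P\ell r)$ and $n=1+O(P\ell\sqrt r)$.

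Up to an error $O(P^2\ell)$, we may therefore evaluate Eq.~\eqref{j} on the Reissner-Nordstr\"om metric of mass $1+a_+$. On that metric $R=-F''$, and $\int_{r_+}^\infty FR'dr=-F'(r_+)^2/2=-2\kappa^2$. Thus $a_+$ obeys Eq.~\eqref{hawking} with an error $O(P^2\ell)$.

The function $\kappa(1+a)^2$ is $C^1$, and its derivative is close to $2$ for small $a$. Errors can grow only by a bounded factor, during an initial time $O(1/P)$, and are damped at a rate $\asymp P$ afterwards. Hence
\begin{equation}\label{early}
\eps=a+O(P\ell r)\qquad(t\le t_1).
\end{equation}
Since $a\gtrsim\sqrt P$ in this stage, Eqs.~\eqref{A2} and \eqref{A3} are improved for $t\le t_1$.

\subsection{Near-extremal stage}

For $t\ge t_0$, put
\begin{equation}
x_0=P+\sigma,\qquad m=\sigma^2\min\!\left(1,\frac{\sigma^2}{P^2}\right)+\ell\sigma^{3-\gamma},\qquad b=P^{1/3}a+\sigma^{3-\gamma}.
\end{equation}
The definitions give
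\begin{equation}\label{scales}
\sigma\lesssim P^{1/4},\qquad \frac\sigma s\lesssim\frac1P,\qquad \dot\sigma\lesssim\sigma^2,\qquad a\lesssim m\lesssim\sigma^2,\qquad (P\ell+\sigma)\,m\lesssim b .
\end{equation}
For the last inequality, note that $\sigma^2\lesssim P^{-1/2}a$ if $a\ge P^{5/2}$, and that $\sigma\lesssim P/\ell$ otherwise.

By Eq.~\eqref{A2}, $|\eps_*|\le\sigma^2/50$. Equations~\eqref{n} and \eqref{eps} then give
\begin{equation}\label{outer}
F\asymp\frac{x^2}{r^2},\qquad \frac1n\lesssim\left(\frac x\sigma\right)^{CP}\qquad(x\ge\sigma).
\end{equation}
In the rest of this subsection $t\ge t_1$, $x\ge\sigma$ and $r\le\rho$.

\paragraph*{The outgoing flux.} Follow the ray through $(t,r)$ backwards to a time $t'\ge t_0$, while it stays in $x\ge\sigma$. Let $\sigma'=\sigma(t')\ge\sigma$. Integrating $dt=2dr/(nF)$ gives
\begin{equation}
t-t'\lesssim\frac{(\sigma'/\sigma)^{CP}}{\sigma'}+\frac{c_0}\sigma .
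\end{equation}
Also $1/\sigma-1/\sigma'\lesssim t-t'$. For $c_0$ small, it follows that $\sigma'\asymp\sigma$ and $t-t'\lesssim1/\sigma$. The ray cannot reach $t'=t_0$ in this way, because $t-t_0\ge1/P$ and $\sigma(t_0)\asymp P^{1/4}$. It therefore crosses the curve $x=\sigma(t')$ at some $t'>t_0$. Along the whole segment, $\sigma$ and $m$ are comparable to their values at $t$.

Subtracting the static equation from Eq.~\eqref{transport} gives the exact relation
\begin{equation}
\D\,\delta\Theta+F'\delta\Theta=\left(\frac{\partial_r\Theta_s}w-\frac{2r\Theta_s}{w^3}-\frac{Pw}{4r}\,\partial_\mu R'\right)\delta\mu\lesssim\frac{P|\delta\mu|}{x^2r^2}.
\end{equation}
Set $Y=(x/r)^4\delta\Theta$ and $\hat x=\min(x,1)$. Along the ray,
\begin{equation}
\frac{dY}{dr}=O\!\left(\frac P{xr}+\frac{|\eps|r}{x^3}\right)Y+O\!\left(\frac{P|\delta\mu|}{r^4}\right).
\end{equation}
For $x\le1$ we have $\eps\lesssim\sigma^2(x/\sigma)^{CP}+Px^2$, and $\eps$ is bounded elsewhere. The homogeneous equation thus multiplies $Y$ by a positive factor at most $C(\hat x_2/\hat x_1)^{CP}$ between two points $x_1<x_2$.

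At the entry point $Y\lesssim P\sigma^3$, by Eqs.~\eqref{static1} and \eqref{Theta}. In the source we use Eq.~\eqref{A3}. On any part of the ray beyond $\rho$ we use $\delta\mu\lesssim1$ instead, which contributes $O(P\rho^{-3})$. We obtain $Y=Y_0+Y_1$, with
\begin{equation}\label{Y}
Y_0\lesssim P\sigma^{3-\gamma}\hat x^\gamma,\qquad Y_1\lesssim Pm\hat x+\ell P^{3/2}\sigma^{3-\gamma}\hat x^\gamma .
\end{equation}
The homogeneous part $Y_0$ has the sign of $\delta\Theta$ at the entry point.

\paragraph*{The mass profile.} Let $E(t)$ be the value of $\delta\mu$ at $x=x_0$. Equations~\eqref{radial} imply
\begin{equation}\label{dmu}
\partial_r(N_s\delta\mu)=\tfrac12N_sF\,\delta\Theta\lesssim N_s\,\frac{r^2|Y|}{x^2}.
\end{equation}
We integrate from $x_0$. For $x\ge x_0$ we use $N_s/N_s(x_0)=1+O(P\ell)$ and $E\lesssim m$. For $x\le x_0$ we use that $N_s$ decreases with $x$. This gives
\begin{align}
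\delta\mu&=E+O(\sigma^{3-\gamma}+P\ell mr)=E+O(br)&&(x\ge x_0),\label{prof1}\\
|\delta\mu|&\le|E|+C\left[P\sigma^{3-\gamma}x^{\gamma-1}+Pm\ln(x_0/x)\right]\le|E|+C\left[P\sigma^{3-\gamma}x^{\gamma-1}+b\right]&&(x\le x_0).\label{prof2}
\end{align}
In the last step the logarithm is bounded if $\sigma\ge P$. If $\sigma<P$, we used $(\sigma/P)\ln(x_0/\sigma)\lesssim1$ and $\ell\ln(x_0/x)\lesssim x^{\gamma-1}$.

\paragraph*{The ingoing flux.} Both $j$ and $j_s$ satisfy Eq.~\eqref{j}. Their difference obeys
\begin{equation}\label{dj}
\partial_r(n^2\delta j)=-n^2\left[\frac{2j_s\,\delta\Theta}w+\frac{Pw}{8r}\,\delta(FR')\right].
\end{equation}
By Eq.~\eqref{expand},
\begin{equation}
\delta(FR')=\left[K+O\!\left(\frac P{r^4}\right)\right]\delta\mu+O\!\left(\frac{\delta\mu^2}{r^5}\right),\qquad K=\frac{24}{r^5}-\frac{48+12x^2}{r^6},\qquad \int_1^\infty K\,dr=-4 .
\end{equation}
Let $n_0$ be the value of $n$ at $x_0$. We divide Eq.~\eqref{dj} by $n_0^2$ and integrate inwards from $r=\rho$. There are four contributions.
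\begin{itemize}
\item The boundary term is $O(P\rho^{-3}\sigma^{-CP})=O(Pb)$, by Eq.~\eqref{far}.
\item For $x\ge x_0$ the weight is $(n/n_0)^2=1+O(P\ell\sqrt r)$. The first term in the bracket is $O(P|Y|/xr^3)$, and its integral is $O(Pb)$.
\item For $x\ge x_0$ the second term gives $-PE/2+O(Pb)$, by Eqs.~\eqref{scales} and \eqref{prof1}.
\item For $\sigma\le x\le x_0$ the weight is at most $C(x_0/x)^{CP}$, and the bracket is $O(Pm+\ell P^2\sigma^{3-\gamma}x^{\gamma-1})$. This range contributes $O(Pmx_0+\ell P^{3/2}\sigma^{3-\gamma})=O(Pb)$.
\end{itemize}
Therefore
\begin{equation}\label{djres}
n^2\delta j=-\frac P2\,n_0^2\,[E+O(b)]\qquad(\sigma\le x\le x_0).
\end{equation}

\paragraph*{The decay of $E$.} We have $\partial_t\mu=n(j-F^2\Theta/4)$, and the bracket vanishes for the static solution. At $x=x_0$,
\begin{equation}
\delta(F^2\Theta)\lesssim|Y|+Pmx_0\lesssim Pb,\qquad \dot x_0\,\partial_r\delta\mu\lesssim\frac{\sigma^2}{x_0^2}\,Pb\lesssim n_0Pb .
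\end{equation}
Hence
\begin{equation}
\dot E=-\frac P2\,n_0\,[E+O(b)].
\end{equation}

For $t\le P^{-2}$ we have $n_0=1+O(P\ell)$ and $\sigma^{-\gamma}=1+o(1)$. Since $\dot a=-Pa/2+O(P\sigma^3)$,
\begin{equation}
\frac d{dt}(E-a)=-\frac P2(E-a)+O\!\left(P^{4/3}a+Pa^{3/2}+Ps^3\right).
\end{equation}
We integrate from $t_1$, where $E-a\lesssim P\ell\lesssim P^{1/4}a$ by Eq.~\eqref{early}. The first error term gives $O(P^{4/3}ta)$. This is $O(P^{1/4}a)$ if $Pt\le20\ell$, and $O(s^3)$ otherwise. The second gives $O(a\sqrt{a(t_1)})=O(P^{1/4}a)$. The third gives $O(s^3)$, because $s(t')/s(t)\le1+P(t-t')$. Thus
\begin{equation}\label{E}
E=a+O(P^{1/4}a+\sigma^{3-\gamma}).
\end{equation}
For $t\ge P^{-2}$ we have $a\lesssim\sigma^3$. The damping rate $Pn_0\gtrsim P\sigma^{CP}$ is then much larger than $|\dot\sigma|/\sigma\lesssim\sigma$. A fixed large multiple of $\sigma^{3-\gamma}$ is thus a barrier for $|E|$, and Eq.~\eqref{E} holds for all $t\ge t_1$. Equations~\eqref{prof1}, \eqref{prof2} and \eqref{E} improve Eq.~\eqref{A3}.

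\paragraph*{The mass at $r_*$.} We compute $\delta\mu$ at $x=\sigma$ in two ways. Equation~\eqref{eps} and its static version give $\eps_*/n(\sigma)+I$. Equation~\eqref{dmu} gives $EN_s(x_0)/N_s(\sigma)-J$. Here the arguments are values of $x$, and
\begin{equation}\label{IJ}
I=\int_0^\sigma\left[\frac{N_s(x)}{N_s(\sigma)}-\frac{n(x)}{n(\sigma)}\right]\M'dx,\qquad J=\frac12\int_\sigma^{x_0}\frac{N_s(x)}{N_s(\sigma)}\,F\,\delta\Theta\,dx .
\end{equation}
Both integrals are $O(P\sigma^2)$, by Eqs.~\eqref{eps} and \eqref{Y}. We have $n(\sigma)=1+O(P\ell)$. The ratio $N_s(x_0)/N_s(\sigma)$ is at most $1$, and equals $1+O(P\ell)$ for $t\le P^{-2}$. Consequently
\begin{equation}\label{epsstar}
\eps_*=a-n(\sigma)\,(I+J)+O(P^{1/4}a+\sigma^{3-\gamma}).
\end{equation}
In particular $\eps_*-a=o(1)(a+s^2)$, which improves Eq.~\eqref{A2}. This closes the continuity argument, and the solution exists in all of $\mathcal U$.

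\section{Extremality and the remnant \label{s-4}}

\subsection{Merger of the apparent horizons}

For $Pt\le5\ell$ we have $a\gtrsim P^{5/2}$, and Eqs.~\eqref{early} and \eqref{epsstar} give $\eps_*=a(1+o(1))>0$.

Let now $Pt\ge5\ell$. Then $s\lesssim P/\ell$ and $\sigma=\eta s(1+o(1))$. The same is true at the entry times $t'$ of the rays considered above. Indeed, $\sigma(t')\lesssim P/\ell$ forces $P(t'-t_c)\gtrsim\ell$. At all these times, for $0<x\le\sigma$, Eq.~\eqref{Theta} and $\eta=1/(8C_0)$ give $|\Theta|\le P/(2x)$. Equation~\eqref{static2} gives $\Theta_s\le-3P/(2x)$. Hence
\begin{equation}
\delta\Theta\ge\frac Px\qquad(0<x\le\sigma).
\end{equation}
This is the positive energy of the layer described in the introduction. It has two consequences. First,
\begin{equation}
I=\int_0^\sigma\frac{N_s(x)}{N_s(\sigma)}\left[1-\exp\left(-\int_x^\sigma\frac{\delta\Theta}w\,d\tilde x\right)\right]\M'dx\ \ge\int_0^\sigma\left[1-\left(\frac x\sigma\right)^{P/2}\right]\M'dx\ \asymp P\sigma^2 .
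\end{equation}
Second, $Y_0>0$ in Eq.~\eqref{Y}, so that
\begin{equation}
J\ge-C\left[Pm\ln(x_0/\sigma)+\ell P^{3/2}\sigma^2\right]=-o(1)\,P\sigma^2 .
\end{equation}
Finally $\sigma^{3-\gamma}\lesssim Ps^2/\ell$. Equation~\eqref{epsstar} becomes
\begin{equation}\label{key}
\eps_*=(1+o(1))\,a-\Gamma,\qquad \Gamma\asymp Ps^2\qquad(Pt\ge5\ell).
\end{equation}

The first term decays exponentially and the second as a power, so $\eps_*$ changes sign. It is negative for $Pt\ge20\ell$. For $5\ell\le Pt\le20\ell$ we have $s\asymp P/\ell$. At any zero, therefore, $e^{-Pt/2}\asymp P^3/\ell^2$, that is
\begin{equation}\label{tstar}
Pt=6\ell+4\ln\ell+O(1).
\end{equation}

At a zero we have $F(1)=0$, so $\dot\eps_*=j$ at $r=1$. On $0\le x\le\sigma$ we have $F\lesssim\sigma^2$, so by Eq.~\eqref{j} the quantity $n^2j$ changes by $O(P\sigma^3)$ across this interval. Also $j_s(\sigma)\lesssim P\sigma^3$. Since $a\asymp Ps^2$ at a zero, Eqs.~\eqref{djres} and \eqref{E} give
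\begin{equation}
\dot\eps_*=-\frac P2\,a\,(1+o(1))<0 .
\end{equation}
Every zero is a downward crossing, so there is exactly one, $t_*$. By Eq.~\eqref{tv}, $v_*-t_*=O(\ell^2)$. Restoring units in Eq.~\eqref{tstar} gives Eq.~\eqref{main}. With the criterion~\eqref{criterion}, this proves statement~2.

\subsection{Event horizon and final state}

For $t\ge t_*$, Eq.~\eqref{key} gives $\eps_*\lesssim Ps^2$. Along a ray $\dot x=nF/2$. For $y=x/s$ with $|y|\le1/2$, this reads
\begin{equation}
\dot y=s\left[y+\frac{y^2}2+O(P)\right],\qquad \int^\infty s\,dt=\infty .
\end{equation}
A ray with $y<-CP$ leaves $\mathcal U$. A ray with $y>CP$ reaches $x\ge\sigma$, and then goes to $r=\infty$ by Eq.~\eqref{outer}. These two classes of rays are open and non-empty, so some ray keeps $x\lesssim Ps$ forever.

This ray is unique. Between two such rays $nF'\lesssim Ps$, so their separation could not decay faster than $s^{CP}$, whereas it is $O(Ps)$. All rays outside it escape to infinity, and no causal curve can cross it outwards. It is therefore the event horizon. This completes statement~1.

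For $t>t_*$ we have $F>0$, so along the horizon $x$ increases to its limit $0$. In particular $x<0$ at $t_*$, and the sphere $(v_*,r_*)$ is visible from infinity. For $t\ge t_*+C/P$, Eq.~\eqref{key} gives $-\eps_*\asymp Ps^2$, and hence $F\asymp Ps^2$ on the horizon. Therefore
\begin{equation}
r_*-r_{\rm H}=\int_t^\infty\frac{nF}2\,dt\asymp Ps\asymp\frac Pt ,
\end{equation}
which proves statement~3.

At fixed $r>1$, Eqs.~\eqref{A3} and \eqref{Y} show that $\delta\mu\to0$ and $\delta\Theta\to0$. The Bondi mass of an escaping ray is the limit of $\mu$ along it. By Eq.~\eqref{far}, this limit exists and differs by $O(P/r^2)$ from the value of $\mu$ at any radius $r\ge\rf$ on the ray. Rays close to the horizon reach a given $r$ at arbitrarily late times. Letting the ray approach the horizon, and then letting $r\to\infty$, shows that the Bondi mass tends to $M_\infty=\mu_s(\infty)=1+O(P)$. This proves statement~4.

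\section{Concluding remarks}

We have followed the evaporation of a charged black hole with its full backreaction, from the collapse to the final state. The remnant predicted in Ref.~\cite{source} exists, and the Bondi mass approaches its mass asymptotically. However, the adiabatic conclusion that zero surface gravity is unattainable is false in this model. The apparent horizon becomes extremal at the finite time~\eqref{main} and then disappears.

This reconciles the two pictures found in the literature. The exponential law of Refs.~\cite{st,fnn} holds until the mass excess is of order $P^3/[Q^5\ln^2(Q^2/P)]$. The merger seen numerically in Ref.~\cite{bhs} persists for arbitrarily large black holes. It takes longer than the Hawking time, and it does not remove the event horizon.

There is no conflict with Israel's formulation of the third law~\cite{israel}, which assumes the weak energy condition. Kehle and Unger~\cite{ku} have shown that classical charged matter can produce an extremal black hole in a finite time, with specially constructed data. Here no tuning is needed, since the merger occurs for every $M_0/Q>1$.

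The result has limits. The Polyakov model neglects backscattering and non-spherical modes, and we have excluded the emission of charge. We have not studied the interior beyond $\mathcal U$, where Ref.~\cite{bhs} finds an anti-trapped region, nor Weyl's conformal gravity. Finally, the semiclassical equations describe the limit $\mathcal N\to\infty$ at fixed $P$. With few fields, quantum fluctuations of the throat become important at a mass excess of order $\hbar^2/Q^3$~\cite{bipu}, before the merger is reached.

\section*{Appendix: The static extremal solution}

This solution was found in Ref.~\cite{trivedi}. We construct it here to obtain Eqs.~\eqref{static1} and \eqref{static2}, and we drop the subscript $s$.

Given $\Theta$ on $0<x\le1$ with $\sup x|\Theta|\le3P$, define
\begin{equation}
\frac{N(\tilde r)}{N(r)}=\exp\left(-\int_{\tilde r}^r\frac\Theta w\right),\qquad F=\frac2w\int_1^r\frac{N(\tilde r)}{N(r)}\M'd\tilde r,\qquad \mu=\M-\frac{wF}2,
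\end{equation}
and then
\begin{equation}
\tilde\Theta=-\frac P{2F^2}\int_1^r\frac{N(\tilde r)^2}{N(r)^2}\,\frac w{\tilde r}\,FR'\,d\tilde r .
\end{equation}
The ratio of lapses is $(x/\tilde x)^{O(P)}$. Hence $F=(x^2/r^2)[1+O(P)]$ and $\mu=M_*+O(Px^2)$. Since
\begin{equation}
\int_1^r\frac{\tilde x^2}{\tilde r^2}\left(\frac{24}{\tilde r^5}-\frac{12}{\tilde r^4}\right)d\tilde r=\frac{4x^3}{r^6},
\end{equation}
we get $\tilde\Theta=-2P[1+O(P)]/(xr^2)$.

A change of $\Theta$ by $d$ in the norm $\sup x|\Theta|$ changes the logarithm of the lapse ratio by $O(d\ln(x/\tilde x))$. It changes $\ln F$ and $R'$ by $O(d)$, and so it changes $\tilde\Theta$ by $O(Pd)$ in that norm. The map is a contraction. Its fixed point is a static solution of Eqs.~\eqref{radial} and \eqref{transport} which satisfies Eq.~\eqref{static2}.

For a static solution, Eqs.~\eqref{radial}--\eqref{transport} give
\begin{equation}\label{statid}
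\partial_r(N\A)=-NR,\qquad \partial_r(N^2F)=N^2\A,\qquad \partial_r(N^2F^2\Theta)=-\frac{Pw}{2r}N^2FR'.
\end{equation}
Using also $\partial_\mu R=4/w^3$ and $(r/w)'=-P/w^3$, one finds that
\begin{equation}
N^2\left[\frac rwF^2\Theta+\frac P4\left(2FR+\A^2\right)\right]
\end{equation}
is constant. It is $O(x^{2-CP})$ as $x\to0$, so it vanishes.

We continue the solution to $r\ge2$ by the ordinary differential equations \eqref{radial} and \eqref{transport}. While $|\mu-1|\le1/10$ and $|\Theta|\le1$, we have $F\asymp1$. The vanishing of the constant then gives $\Theta\lesssim P(r^{-3}+\Theta^2r^{-2})$. Thus $\Theta\lesssim P/r^3$ and $\mu=M_*+O(P)$, and the solution extends to infinity, where we normalize $N=1$.

The bound on $\partial_r\Theta$ follows from Eq.~\eqref{transport}. Finally $j=F^2\Theta/4$ tends to zero at infinity, so the last of Eqs.~\eqref{statid} shows that it satisfies Eq.~\eqref{j}.

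\end{document}
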